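\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\N}{\mathrm N}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Equivalences of twisted skew polynomial codes}
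\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ generate $\Gal(\F_{q^n}/\F_q)$ and let $F\neq Y$ be a monic irreducible polynomial of degree $s$ over $\F_q$. Then $\F_{q^n}[x;\sigma]/(F(x^n))$ is the ring of $n$ by $n$ matrices over $\F_{q^s}$. One obtains maximum rank distance codes in it from the polynomials of degree at most $sk$, by restricting the two extreme coefficients to an additive group satisfying a norm condition. We call this group the twist. The generalized twisted Gabidulin codes, whose equivalences were studied by Lunardon, Trombetti and Zhou, arise for $s=1$. For $s>1$ the equivalence problem was recently solved by Santonastaso and Zhou when the twist is trivial. In this paper, we solve it for all twists, with $q$, $\sigma$ and $F$ allowed to vary, whenever $2\le sk\le sn-2$ and $(n,s)\neq(2,2),(2,3)$. In this range we obtain the classification and the automorphism groups of Sheekey's twisted codes and of the codes of Hughes--Kleinfeld type, as well as the isotopy classes of the associated semifields. All equivalences are monomial unless $(n,s,k)=(4,1,2)$. In that case we determine the others, some of which are missing from the known criterion for twisted Gabidulin codes.
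\end{abstract}
\keywords{maximum rank distance code; skew polynomial; semifield}
\maketitle

\section{Introduction}
Let $\E$ be a finite field, and measure the distance between two matrices in $\E^{n\times n}$ by the rank of their difference. A subset of $\E^{n\times n}$ with minimum distance $n-k+1$ has at most $(\#\E)^{nk}$ elements \cite{Del}. If it has exactly that many, it is called a \emph{maximum rank distance} (MRD) code. The additive MRD codes with $k=1$ are spread sets of finite presemifields. Two additive codes are \emph{equivalent} if one is the image of the other under a map $X\mapsto UX^\rho V$, where $U$ and $V$ are invertible and $\rho\in\Aut(\E)$.

The first MRD codes are due to Delsarte \cite{Del} and Gabidulin \cite{Gab}. They are the case $\eta=0$, $r=1$ of the following family, found by Sheekey \cite{Sh16}. We write $\N$ for the norm from $\F_{q^n}$ to $\F_q$.

\begin{definition}\label{def:GTG}
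Let $1\le k<n$, $\gcd(n,r)=1$, and let $\eta\in\F_{q^n}$ satisfy $\N(\eta)\ne(-1)^{nk}$. The \emph{generalized twisted Gabidulin code} $\cH_{k,r}(\eta,h)$ consists of the $\F_q$-linear maps of $\F_{q^n}$ given by
\[a_0X+a_1X^{q^r}+\dots+a_{k-1}X^{q^{r(k-1)}}+\eta a_0^{q^h}X^{q^{rk}},\qquad a_i\in\F_{q^n}.\]
\end{definition}

The main theorem of Lunardon, Trombetti and Zhou \cite[Theorem 4.4]{LTZ} is a criterion for two such codes to be equivalent when $2\le k\le n-2$. Sheekey \cite{Sh20} later placed these codes in a much larger family.

\begin{definition}\label{def:Sheekey}
Let $\sigma$ generate $\Gal(\F_{q^n}/\F_q)$, and let $F\ne Y$ be a monic irreducible polynomial of degree $s$ in $\F_q[Y]$. For $1\le k<n$, $\eta\in\F_{q^n}$ and $\rho\in\Aut(\F_{q^n})$, put
\[\cS_{n,s,k}(\eta,\rho,F)=\{a_0+a_1x+\dots+a_{sk-1}x^{sk-1}+\eta\rho(a_0)x^{sk}:a_i\in\F_{q^n}\},\]
a subset of $\F_{q^n}[x;\sigma]/(F(x^n))\cong\F_{q^s}^{n\times n}$.
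\end{definition}

This is an MRD code under a norm condition on $\eta$. For $F=Y-1$ one recovers Definition \ref{def:GTG} and its additive version \cite{OO}. Other MRD codes come from restricting the two extreme coefficients in a different way. Among them are
\begin{itemize}
\item the codes of Trombetti and Zhou \cite{TZ}, for $n$ even and $s=1$;
\item their extension to all $s$ by Lobillo, Santonastaso and Sheekey \cite{LSS};
\item the codes of Longobardi, Marino, Santonastaso and Vin\c{c}otte \cite{LMSV}, for $n$ odd.
\end{itemize}
We refer to these three families as codes of \emph{Hughes--Kleinfeld type}. Pumpl\"un \cite{Pum} considers, among other variants, additive bijections in place of $\rho$.

For $s=1$, the equivalence problem has been studied in \cite{Sh16,LTZ,TZ}, and by Oliveira \cite{Oli} when the extreme coefficients are given by two linearized polynomials. For general $s$ it was raised in \cite[Remark 11]{Sh20}. The best result we know is that of Santonastaso and Zhou \cite{SZ}. For a fixed ring $\F_{q^n}[x;\sigma]$, they classify the codes with $\eta=0$ and determine their automorphism groups, completing work of Dempwolff \cite{Dem} on cyclic semifields. For the other codes with $s>1$, the available results rest on invariants such as the nuclei \cite{Sh20,LSS,LMSV}. These separate different families for certain parameters, but they do not classify the members of a family.

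In this paper, we treat all these codes together. We let the pair of extreme coefficients run through any additive group of order $q^n$ satisfying the norm condition, and we allow the two codes to have different $q$, $s$, $\sigma$ and $F$. We determine all equivalences between them, provided that
\begin{equation}\label{eq:H}
2\le sk\le sn-2\quad\text{and}\quad (n,s)\notin\{(2,2),(2,3)\}.
\end{equation}
For $s=1$ this is the range of \cite{LTZ}. For $s\ge2$ and $n\ge3$ it is no restriction at all. The answer is Theorem \ref{th:main}, supplemented by Theorem A when $(n,s,k)=(4,1,2)$. The latter shows that \cite[Theorem 4.4]{LTZ} needs an additional case for $n=4$.

The paper is arranged as follows. Section \ref{sec:dual} describes duals and adjoints in quotients of skew polynomial rings. In Section \ref{sec:codes} we define our class of codes and check that it is closed under both operations. Section \ref{sec:equiv} contains the classification and its consequences, and the Appendix deals with $(n,s,k)=(4,1,2)$.

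\section{Dual and adjoint codes in quotients of skew polynomial rings}\label{sec:dual}
Throughout, $n\ge2$, $\K=\F_q$ has characteristic $p$, $\LL=\F_{q^n}$ and $G=\Gal(\LL/\K)$. For $\sigma$ and $F$ as in Definition \ref{def:Sheekey}, let
\[A=A(\sigma,F)=\LL[x;\sigma]/(F(x^n)),\qquad\text{where } xa=\sigma(a)x\text{ for }a\in\LL.\]
The centre of $A$ is the field $\E=\K[x^n]\cong\F_{q^s}$, and $A\cong\E^{n\times n}$ as $\E$-algebras; see \cite{Sh20,LSS}. Subspaces and dimensions refer to left multiplication by $\LL$. The element $x$ is a unit, and any $ns$ consecutive powers of $x$ form a basis of $A$. For integers $i\le j$ we put
\[P_{i,j}=\LL x^i+\LL x^{i+1}+\dots+\LL x^j.\]

Adjoints and duals in $A$ have been studied in \cite{GLNS}. We derive what we need in a form suited to our proofs.

The \emph{adjoint} of $f=\sum a_ix^i\in A(\sigma,F)$ is
\[\hat f=\sum x^ia_i=\sum\sigma^{-i}(a_i)x^i\in A(\sigma^{-1},F).\]
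The map $f\mapsto\hat f$ is an anti-isomorphism of rings, so up to equivalence it is the transposition of matrices. We write $\widehat\cC$ for the image of $\cC\subseteq A$.

Define $\lambda:A\to\F_p$ by $\lambda(\sum_{i=0}^{ns-1}a_ix^i)=\Tr_{\LL/\F_p}(a_0)$. Then $\lambda(f_1f_2)=\lambda(f_2f_1)$. Indeed, let $f_1=ax^i$ and $f_2=bx^j$. If $n\nmid i+j$, both sides vanish. Otherwise $x^{i+j}$ has its coefficients in $\K$, and $a\sigma^i(b)$ is conjugate to $b\sigma^j(a)$ over $\K$. The radical of the symmetric form $\lambda(f_1f_2)$ is a proper ideal of $A$, so the form is nondegenerate. The \emph{dual} $\cC^\perp$ of an additive subgroup $\cC$ is its orthogonal complement. Up to equivalence, it is the transpose of the Delsarte dual. As $\lambda$ vanishes on $P_{1,ns-1}$, a comparison of dimensions gives
\begin{equation}\label{eq:perp}
P_{i,j}^\perp=P_{1-i,\,ns-1-j}\qquad\text{for }0\le j-i\le ns-2.
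\end{equation}

\section{Twisted skew polynomial codes}\label{sec:codes}
From now on $1\le k<n$ and $\ell=sk$.

\begin{definition}
A \emph{twist} is an additive subgroup $T$ of $\LL^2$ of order $q^n$. The associated \emph{twisted skew polynomial code}, with parameters $(q,n,s,k)$, is
\[\cC_k(\sigma,F,T)=\Big\{\sum_{i=0}^{\ell}a_ix^i: a_i\in\LL,\ (a_0,a_\ell)\in T\Big\}\subseteq A(\sigma,F).\]
The twists $\LL\times\{0\}$ and $\{0\}\times\LL$ are \emph{trivial}. A twist is \emph{admissible} if
\begin{equation}\label{eq:adm}
\N(a)\ne(-1)^{\ell(n-1)}F(0)^k\,\N(b)\qquad\text{for all nonzero }(a,b)\in T.
\end{equation}
\end{definition}

Sheekey \cite[Theorem 6]{Sh20} proved that a nonzero element $\sum_{i=0}^\ell a_ix^i$ of $A$ has rank at least $n-k$, and that equality implies $\N(a_0)=(-1)^{\ell(n-1)}F(0)^k\N(a_\ell)$. Hence every admissible twist gives an MRD code. The codes in Definition \ref{def:Sheekey} have the twists
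\[T_{\eta,\rho}=\{(a,\eta\rho(a)):a\in\LL\}.\]
The codes of Hughes--Kleinfeld type have the twists
\[T_\gamma=\LL_0\times\gamma\LL_0,\qquad\text{where }[\LL:\LL_0]=2\text{ and }\gamma\in\LL^*.\]
In each case, the conditions imposed on $\eta$ or $\gamma$ in the literature ensure \eqref{eq:adm}.

We assume from now on that $2\le\ell\le ns-2$, and we write
\[P=P_{0,\ell},\qquad Q=P_{1,\ell-1}.\]
Our codes are the additive groups of order $q^{n\ell}$ between $Q$ and $P$.

\begin{proposition}\label{prop:dual}
If $T$ is admissible, then $\cC_k(\sigma,F,T)^\perp=\cC_{n-k}(\sigma,F,T^\perp)$ for an admissible twist $T^\perp$.
\end{proposition}
\begin{proof}
By \eqref{eq:perp}, the dual lies between $P_{1,ns-\ell-1}$ and $P_{0,ns-\ell}$. So it has the stated form, and $T^\perp$ consists of the pairs $(a',b')$ such that
\[\Tr_{\LL/\F_p}\big(aa'-F(0)\,b\,\sigma^\ell(b')\big)=0\qquad\text{for all }(a,b)\in T.\]
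Suppose that a nonzero pair $(a',b')\in T^\perp$ satisfies
\[\N(a')=(-1)^{(ns-\ell)(n-1)}F(0)^{n-k}\N(b').\]
Then $a'b'\neq0$. The additive map $(a,b)\mapsto aa'-F(0)b\sigma^\ell(b')$ from $T$ to $\LL$ is not surjective, so its kernel contains a nonzero pair $(a,b)$. This pair satisfies $\N(a)\N(a')=F(0)^n\N(b)\N(b')$. As $n(n-1)$ is even, this contradicts \eqref{eq:adm}.
\end{proof}

The next statement follows at once from the definitions.

\begin{proposition}\label{prop:adj}
The adjoint of $\cC_k(\sigma,F,T)$ is $\cC_k(\sigma^{-1},F,\widehat T)$, where $\widehat T=\{(a,\sigma^{-\ell}(b)):(a,b)\in T\}$. The twist $\widehat T$ is admissible, or trivial, exactly when $T$ is.
\end{proposition}

\section{Equivalences of twisted skew polynomial codes}\label{sec:equiv}
We compare two codes $\cC\subseteq A$ and $\cC'\subseteq A'$. Objects attached to the second one carry a prime, except that we use the letter $x$ in both rings.

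\begin{definition}
An \emph{equivalence map} is a map $\psi:A\to A'$ of the form $\psi(f)=u\phi(f)v$, where $\phi$ is a ring isomorphism and $u,v$ are units of $A'$. The codes $\cC$ and $\cC'$ are \emph{equivalent} if $\psi(\cC)=\cC'$ for some such $\psi$.
\end{definition}

By the Skolem--Noether theorem, these are the maps $X\mapsto UX^\rho V$ of the Introduction. Conjugating $\phi$ by $u$, one can always arrange that $u=1$.

Suppose that $(q,s)=(q',s')$. For $c\in\LL^*$ let $\N_i(c)=c\,\sigma(c)\cdots\sigma^{i-1}(c)$. Given $\pi\in\Aut(\LL)$ and $\epsilon=\pm1$, consider the substitution $a\mapsto\pi(a)$, $x\mapsto cx^\epsilon$. It respects the rule $xa=\sigma(a)x$ if and only if $\sigma'=\sigma^\epsilon$, and it then sends $x^n$ to $\N(c)x^{\epsilon n}$. Thus it defines an isomorphism
\[\phi_{\pi,c,\epsilon}:A\to A',\qquad\sum a_ix^i\mapsto\sum\pi(a_i)\N_i(c)x^{\epsilon i},\]
if and only if $\sigma'=\sigma^\epsilon$ and $F^\pi(\N(c)x^{\epsilon n})=0$ in $A'$. Here $F^\pi$ is obtained by applying $\pi$ to the coefficients of $F$.

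A \emph{monomial} is an element $ax^i$ with $a\in\LL^*$ and $i\in\Z$. We call $\psi$ \emph{monomial} if $\psi(f)=u\phi_{\pi,c,\epsilon}(f)v$ with monomials $u$ and $v$. Such maps are closed under composition and inversion. Conjugation by a monomial preserves $\LL$ and $\LL x$, so each of them can be written as $f\mapsto b\,\phi_{\pi,c,\epsilon}(f)x^j$ with $b\in\LL^*$.

\begin{theorem}\label{th:main}
Let $\cC=\cC_k(\sigma,F,T)$ and $\cC'=\cC_k(\sigma',F',T')$ have admissible twists. Assume that their parameters $(q,n,s,k)$ and $(q',n,s',k)$ satisfy \eqref{eq:H}, and that $(n,s,k)\ne(4,1,2)$. Then $\cC$ and $\cC'$ are equivalent if and only if $(q,s)=(q',s')$ and there are $\pi\in\Aut(\LL)$ and $b,c\in\LL^*$ for which one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\sigma'=\sigma$, $F'(Y)$ is a scalar multiple of $F^\pi(\N(c)Y)$, and
\[T'=\{(b\,\pi(a_0),\ b\,\N_\ell(c)\pi(a_\ell)):(a_0,a_\ell)\in T\}.\]
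\item $\sigma'=\sigma^{-1}$, $F'(Y)$ is a scalar multiple of $Y^sF^\pi(\N(c)/Y)$, and
\[T'=\{(b\,\N_\ell(c)\pi(a_\ell),\ b\,\pi(a_0)):(a_0,a_\ell)\in T\}.\]
\end{enumerate}
If both twists are trivial, the condition on $T'$ is to be omitted.

Every equivalence map from $\cC$ to $\cC'$ is monomial. If $T$ is nontrivial, these maps are precisely
\begin{equation}\label{eq:maps}
f\mapsto b\,\phi_{\pi,c,1}(f)\qquad\text{and}\qquad f\mapsto b\,\phi_{\pi,c,-1}(f)\,x^\ell,
\end{equation}
where $(\pi,b,c)$ satisfies (a) and (b), respectively.
\end{theorem}

Taking norms shows that the operations in (a) and (b) preserve admissibility. Condition \eqref{eq:H} leaves out $s=1$ with $k\in\{1,n-1\}$, and the semifields of order $q^4$ and $q^6$ with $n=2$. We make no claim about these. In the first case the twists $T_{\eta,\rho}$ lead to generalized twisted fields, for which we refer to \cite{Alb,BJJ}. In the second case the trivial twists are covered by \cite{SZ}.

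We begin with some tools. For $g\in G$ put
\[A_g=\{f\in A:fa=g(a)f\text{ for all }a\in\LL\}.\]
Then $A=\bigoplus_gA_g$, $A_gA_h\subseteq A_{gh}$ and $A_{\sigma^i}=Mx^i$, where
\[M=\LL[x^n]\cong\LL[Y]/(F)\cong\LL\otimes_\K\E\]
is a product of fields. The elements of $A_g$ are \emph{homogeneous of type} $g$. We write $f=\sum_gf_g$ for the decomposition of $f$ into homogeneous \emph{components}, and $\supp(f)=\{g:f_g\ne0\}$.

A subspace is \emph{graded} if it contains the components of its elements. The spaces $P_{i,j}$ are graded. By Dedekind's lemma, the vectors $(g(a))_{g\in G}$ with $a\in\LL$ span $\LL^n$. Since $fa=\sum_gg(a)f_g$, it follows that
\begin{equation}\label{eq:ded}
\text{the subspace spanned by $f\LL$ is }\sum_g\LL f_g.
\end{equation}

For $f=\sum_{i=0}^{ns-1}a_ix^i$, let $\bar f=\sum a_it^i$ in the commutative ring $\LL[t]$. If $f\neq0$, we write $\ord f$ and $\deg f$ for the least and the greatest $i$ with $a_i\ne0$, and we call $\deg f-\ord f$ the \emph{width} of $f$. Since $F$ has coefficients in $\K$,
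\begin{equation}\label{eq:comm}
\overline{zf}\equiv\bar z\,\bar f^{\,g}\pmod{F(t^n)}\qquad\text{for }z\in A_g\text{ and }f\in A.
\end{equation}

\begin{lemma}\label{le:ideal}
Let $0\le i\le j\le ns-2$ and $f\in A$. If $P_{0,i}f\subseteq P_{0,j}$ or $fP_{0,i}\subseteq P_{0,j}$, then $f\in P_{0,j-i}$.
\end{lemma}
\begin{proof}
We have $f\in P_{0,j}$. If $r=\deg f>j-i$, then $x^{j+1-r}\in P_{0,i}$, and its product with $f$ on either side has degree $j+1$.
\end{proof}

\begin{lemma}\label{le:q}
If two codes whose parameters satisfy \eqref{eq:H} are equivalent, then $(q,s)=(q',s')$.
\end{lemma}
\begin{proof}
Let $\psi(f)=u\phi(f)v$ map $\cC$ onto $\cC'$. The centres of $A$ and $A'$ are isomorphic, so $q^s=(q')^{s'}$. Suppose that $s>s'$. Let $\K_1\subseteq\E$ be the compositum of $\K$ and $\phi^{-1}(\K')$. Then $[\E:\K_1]=\delta$ and $[\K_1:\K]=\nu$, where $\delta=\gcd(s,s')$ and $\nu=s/\delta\ge2$. The group $\psi^{-1}(P')$ contains $Q$ and is closed under multiplication by $\phi^{-1}(\K')$. Hence it contains the $\K_1$-span $\K_1Q$ of $Q$.

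The ring $\LL\K_1\cong\LL\otimes_\K\K_1$ has $q^{n\nu}$ elements, and any $n\delta$ consecutive powers of $x$ form a basis of $A$ as a left module over it. As $\K_1Q\ne A$, we get $\ell-1<n\delta$ and $\#\K_1Q=q^{n\nu(\ell-1)}$. On the other hand $\#P'=q^{n(\ell+s/s')}$. Therefore
\begin{equation}\label{eq:count}
\nu(\ell-1)\le\ell+s/s'\le\ell+\nu,
\end{equation}
which gives $(\nu-1)(\ell-2)\le2$. Since $\nu\mid\ell$ and $\ell>s'k\ge2$, we have $(\nu,\ell)=(3,3)$ or $(2,4)$, and equality holds throughout \eqref{eq:count}. Thus $\delta=s'$, $s'k=\ell/\nu$ and $\cC\subseteq\psi^{-1}(P')=\K_1Q$. From $s'k\geq 2$ we get $\ell=4$.

So $\K_1Q$ contains a nonzero element $a+bx^4$ with $a,b\in\LL$. If $ns'\ge5$, this contradicts the independence of $1,x,\dots,x^4$ over $\LL\K_1$. Otherwise \eqref{eq:H} gives $n=4$. Then $a+bx^4\in A_{\id}$, whereas $\K_1Q\subseteq A_\sigma+A_{\sigma^2}+A_{\sigma^3}$.
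\end{proof}

From now on $(q,s)=(q',s')$.

\begin{lemma}\label{le:dualmap}
For every equivalence map $\psi$ from $\cC$ to $\cC'$ there is an equivalence map $\psi^\perp$ from $\cC^\perp$ to $(\cC')^\perp$ such that, if $\psi^\perp$ is monomial, then so is $\psi$.
\end{lemma}
\begin{proof}
Write $\psi(f)=\phi(f)w$. By nondegeneracy, there is a nonzero $\zeta\in A'$ with $\lambda'(\zeta\phi(f))=\lambda(f)$ for all $f\in A$. It is central, because
\[\lambda'(\zeta f_1f_2)=\lambda'(\zeta f_2f_1)=\lambda'(f_1\zeta f_2)\qquad\text{for all }f_1,f_2\in A'.\]
Put $\psi^\perp(f)=\zeta w^{-1}\phi(f)$. Then $\lambda'(\psi(f_1)\psi^\perp(f_2))=\lambda(f_1f_2)$, so $\psi^\perp(B^\perp)=\psi(B)^\perp$ for every additive subgroup $B$ of $A$.

Suppose that $\psi^\perp$ is monomial. Then $\phi=\psi^\perp(1)^{-1}\psi^\perp$ is one of the maps $\phi_{\pi,c,\epsilon}$. Moreover $\psi^\perp$ sends $\LL^\perp=P_{1,ns-1}$ onto the span of $ns-1$ consecutive powers of $x$. By \eqref{eq:perp}, $\psi(\LL)=\LL x^j$ for some $j$. Hence $w$ is a monomial.
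\end{proof}

In view of these lemmas, and since $\psi$ may be replaced by its inverse, we work under the following assumptions until the proof of Theorem \ref{th:main}:
\begin{quote}
$\psi$ is an equivalence map from $\cC$ to $\cC'$, both twists are admissible, \eqref{eq:H} holds, $2k\le n$, and $T$ is trivial if $T'$ is.
\end{quote}
We do not exclude $(n,s,k)=(4,1,2)$. Note that $2\ell\le ns$, and that $\ell\ge4$ if $n=2$. We put
\[I=\{i:0\le i\le\ell,\ \LL x^i\subseteq\cC\},\qquad\mu=\#I.\]
The set $I$ is an interval. We have $\mu=\ell$ if $T$ is trivial, and $\mu=\ell-1$ otherwise.

Part (b) of the next lemma adapts the support argument of \cite[Section 4]{LTZ}. Part (c) is needed because $M$ has zero divisors when $\gcd(n,s)>1$.

\begin{lemma}\label{le:split}
One can write $\psi(f)=u\phi(f)v$ with $\phi(\LL)=\LL$. For any such expression the following hold.
\begin{enumerate}[label=(\alph*)]
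\item $\phi(A_g)=A'_g$ for all $g\in G$. In particular, $z=\phi(x)$ has type $\sigma$.
\item $u_g\,\LL z^i\,v_h\subseteq P'$ for all $i\in I$ and $g,h\in G$.
\item All nonzero components of $u$ and $v$ are units.
\end{enumerate}
\end{lemma}
\begin{proof}
Start from any expression for $\psi$. The isomorphism $\phi$ maps $\E$ onto $\E'$ and $\K$ onto $\K$. Extend $\phi|_\K$ to $\pi\in\Aut(\LL)$. Then $\phi|_M$ and $\pi\otimes\phi|_\E$ are two embeddings of $M$ into $A'\cong(\E')^{n\times n}$ that agree on $\E$. Each makes $(\E')^n$ a faithful $M$-module with $\#M$ elements. As $M$ is a product of fields, both modules are isomorphic to $M$. An isomorphism between them is $\E'$-linear, so the two embeddings are conjugate in $A'$. Absorbing the conjugating unit into $u$ and $v$, we get $\phi(\LL)=\LL$.

(a) This holds because $\Aut(\LL)$ is abelian.

(b) The subspace $P'$ contains $u\LL z^iv$. By \eqref{eq:ded} it contains $\LL u_gz^iv$. As it is graded, it contains $\LL u_gz^iv_h=u_g\LL z^iv_h$.

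(c) Suppose that $u_g$ is neither zero nor a unit. Then $u_gA'=F_1(x^n)A'$ for a divisor $F_1$ of $F'$ in $\LL[Y]$, of degree $r$ with $0<r<s$. By \eqref{eq:comm}, this subspace consists of the $f$ with $F_1(t^n)\mid\bar f$. So it has dimension $n(s-r)$, and it meets $P'$ in dimension $\max\{0,\ell+1-nr\}$.

The semilinear map $\theta:f\mapsto u_g\phi(f)v$ has image $u_gA'$. Its kernel is the right annihilator of the homogeneous element $\phi^{-1}(u_g)$, so it equals $F_2(x^n)A$ for a divisor $F_2$ of $F$ in $\LL[Y]$. Comparing dimensions gives $\deg F_2=s-r$. Hence $\theta(Q)$ has dimension $\min\{\ell-1,n(s-r)\}>0$. By (b) we have $\theta(Q)\subseteq P'$, so
\[\min\{\ell-1,\,n(s-r)\}\le\ell+1-nr.\]
As $ns>\ell+1$, this forces $nr\le2$. Then $n=2$ and $F'$ has a root in $\F_{q^2}$. So $s=2$, contrary to \eqref{eq:H}. The claim for $v$ follows by taking adjoints.
\end{proof}

We fix such an expression for $\psi$. Two reductions will be used. By Proposition \ref{prop:adj}, passing to the adjoint codes interchanges the roles of $u$ and $v$. Also, for $g\in\supp(u)$ we may replace $(u,\phi,v)$ by $(uu_g^{-1},u_g\phi(\cdot)u_g^{-1},u_gv)$. This only translates the two supports, and it gives $u_{\id}=1$. We then say that $u$ is \emph{normalized}.

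The next lemma turns congruences modulo $F(t^n)$ into identities in $\LL(t)$. It is stated for $A$ and will be applied to $A'$.

\begin{lemma}\label{le:ratio}
Let $z\in A$ be a homogeneous unit whose type $g$ generates $G$. Let $W\ne0$ be a graded subspace with $W\subseteq P$ and $zW\subseteq P$. Assume that
\begin{enumerate}[label=(\roman*)]
\item $\dim W\ge\ell-1$, or
\item $n\mid\ell$, and $W$ and $zW$ lie in a code with an admissible twist $\LL(1,\eta)$.
\end{enumerate}
Then there are nonzero integers $e_0\equiv e_\infty\pmod n$ such that
\[\ord(zf)=\ord f+e_0,\qquad\deg(zf)=\deg f+e_\infty\qquad\text{for all nonzero }f\in W.\]
If (i) holds and $W$ contains a unit, then moreover one of the following holds:
\begin{enumerate}[label=(\arabic*)]
\item $z\in\LL x^e$, where $e=e_0=e_\infty$ and $|e|\le\ell+1-\dim W$;
\item $n=2$, $\dim W=\ell-1$ and $e_0=-e_\infty=\pm1$.
\end{enumerate}
\end{lemma}
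\begin{proof}
For $f_1,f_2\in W$ put
\[\Delta(f_1,f_2)=\overline{zf_1}\;\bar f_2^{\,g}-\overline{zf_2}\;\bar f_1^{\,g}\in\LL[t].\]
By \eqref{eq:comm} this is divisible by $F(t^n)$, and its degree is at most $2\ell\le ns$. So it is a scalar multiple of $F(t^n)$. We claim that it is always zero. Suppose that $\Delta(f_1,f_2)\ne0$. Then $2\ell=ns$, that is, $n=2k$.

Assume (i). For every $f_3\in W$ we have the identity
\[\Delta(f_1,f_2)\bar f_3^{\,g}+\Delta(f_2,f_3)\bar f_1^{\,g}+\Delta(f_3,f_1)\bar f_2^{\,g}=0.\]
Dividing it by $F(t^n)$, we see that $f_1$ and $f_2$ span $W$. Hence $\ell\le3$, and \eqref{eq:H} leaves only $s=1$ and $n\in\{4,6\}$. Then $g=\sigma^{\pm1}$ and $z=cx^{\pm1}$ with $c\in\LL$. As $\ell+2\le ns$, we have $\overline{zf}=ct^{\pm1}\bar f^{\,g}$ for all $f\in W$. So $\Delta(f_1,f_2)=0$, a contradiction.

Assume (ii). The coefficient of $t^{2\ell}$ in $\Delta(f_1,f_2)$ is $\eta\,g(\eta)$ times its constant term, so $\eta\,g(\eta)F(0)=1$. Multiplying the images of this equation under $\id,g^2,\dots,g^{n-2}$ gives $\N(\eta)F(0)^k=1$. As $\ell$ is even, this contradicts \eqref{eq:adm}. The claim is proved.

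Thus the rational function $R=\overline{zf}/\bar f^{\,g}$ does not depend on the nonzero element $f\in W$. Let $e_0$ be its order at $0$ and let $e_\infty$ be its pole order at infinity. Taking $f$ homogeneous, we see that $R\in t^{e_0}\LL(t^n)$ and $\sigma^{e_0}=g$. This proves the first assertion.

Write $R=r_1/r_2$ in lowest terms and put $H=\max\{\deg r_1,\deg r_2\}$. Within each $r_i$ all exponents are congruent modulo $n$. For $f\in W$ we have $\bar f^{\,g}=r_2m$ and $\overline{zf}=r_1m$, where $m$ is a polynomial of degree at most $\ell-H$. Hence $H\le\ell+1-\dim W$, which is at most $2$ under (i).

If $R=ct^e$, then $H=|e|$ and $zf=cx^ef$ for all $f\in W$. Taking $f$ to be a unit gives (1). Otherwise $n=H=2$, and one of $r_1,r_2$ is $\alpha+\beta t^2$ with $\alpha\beta\ne0$. The other is a scalar multiple of $t$, because $e_0$ is odd. This gives (2).
\end{proof}

The necessity in Theorem \ref{th:main} rests on the next three theorems. The first one settles the case of homogeneous $u$ and $v$. The other two show that this case occurs unless $(n,s,k)=(4,1,2)$.

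\begin{theorem}\label{th:hom}
If $u$ and $v$ are homogeneous, then $\psi$ is monomial.
\end{theorem}
\begin{proof}
After normalizing, $u=1$. Put $w_i=\psi(x^i)=z^iv$. We first make an observation.
\begin{itemize}
\item[$(*)$] Suppose that $r\ge2$ consecutive $w_i$ lie in a subspace $P'_{j,j+r-1}$ of $P'$, and that their orders and their degrees form nonconstant arithmetic progressions. Then $\psi$ is monomial.
\end{itemize}
Indeed, both the orders and the degrees then run through $j,\dots,j+r-1$. As $\ord w_i\le\deg w_i$, these $w_i$ are monomials, with consecutive exponents. So $z\in\LL x^{\pm1}$ and $v$ is a monomial.

Both $\psi$ and $\psi^{-1}$ map graded subspaces to graded subspaces. The code $\cC$ is a graded subspace exactly when $T$ is trivial, or when $n\mid\ell$ and $T=\LL(1,\eta)$ with $\eta\ne0$. The same holds for $\cC'$. This leaves three cases.

\smallskip
\noindent\textbf{Case 1:} Neither code is a graded subspace. Then $P$ and $P'$ are the smallest graded subspaces containing them, so $\psi(P)=P'$. Apply Lemma \ref{le:ratio}(i) to the span of $w_0,\dots,w_{\ell-1}$, and then $(*)$ to $w_0,\dots,w_\ell$.

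\smallskip
\noindent\textbf{Case 2:} Both twists are trivial. The $\ell$ elements $w_i$ with $i\in I$ lie in $\cC'$, which is $P'_{0,\ell-1}$ or $P'_{1,\ell}$. Apply Lemma \ref{le:ratio}(i) to the span of all but the last of them, and then $(*)$.

\smallskip
\noindent\textbf{Case 3:} $n\mid\ell$ and $T'=\LL(1,\eta')$ with $\eta'\ne0$. Then $\ell\ge3$. By Lemma \ref{le:ratio}(ii), the orders and the degrees of the $w_i$ with $i\in I$ form arithmetic progressions with differences $e_0$ and $e_\infty$. If all these $w_i$ lie in $Q'$, then $\mu=\ell-1$ and $(*)$ applies.

Otherwise one of them has order $0$ and degree $\ell$. It must be the first or the last. Composing $\psi$ with a monomial map that sends $x^i$ to $x^{\ell-i}$ if necessary, we may assume that it is the last. Then $e_0<0<e_\infty$, and a comparison of widths gives
\[(\mu-1)n\le(\mu-1)(e_\infty-e_0)\le\ell.\]
Since $n\mid\ell$ and $\ell\ge3$, it follows that $\mu=\ell-1$ and that $(n,\ell)$ is $(3,3)$ or $(2,4)$. In both cases
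\[k=1,\qquad s=\ell,\qquad(\ell-2)n=\ell,\qquad e_\infty-e_0=n.\]
So $w_1$ has width $0$ and the homogeneous element $w_2$ has width $n$. Hence $z=w_2w_1^{-1}=\alpha x^{e_0}+\beta x^{e_\infty}$ with $\alpha,\beta\in\LL^*$.

We now compute in the ring $\LL[x,x^{-1};\sigma']$ of skew Laurent polynomials. The product $z^{\ell-2}w_1$ has order $0$ and degree $\ell$, and it represents $w_{\ell-1}\in\cC'$. Its extreme coefficients form a pair $(a,b)\in T'$ with
\begin{equation}\label{eq:ab}
\N(a/b)=\N(\alpha/\beta)^{\ell-2}.
\end{equation}
As $\cC$ is graded and $\mu=\ell-1$, we have $T=\LL(1,\eta)$ with $\eta\ne0$. Let $f=\psi(1+\eta x^\ell)\in P'$. In $A'$ we have $zf=w_1+\kappa z^\ell w_1$ for some $\kappa\in\LL^*$. So the Laurent polynomial
\[D=\kappa z^\ell w_1+w_1-zf\]
is divisible by $F'(x^n)$. Its first summand has order $2e_0$ and degree $\ell+2e_\infty$, while the exponents in the other two lie between $e_0$ and $\ell+e_\infty$. Thus $D$ has width $\ell+2n=ns$, and it is a monomial times $F'(x^n)$. The ratio of its lowest to its highest coefficient is therefore
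\[F'(0)=\N(\alpha/\beta)^{\ell/n}=\N(\alpha/\beta)^{\ell-2}.\]
With \eqref{eq:ab} we get $\N(a)=F'(0)\N(b)$. As $k=1$ and $\ell(n-1)$ is even, this contradicts the admissibility of $T'$.
\end{proof}

\begin{theorem}\label{th:nonhom}
If $\ell\ge3$ or $T$ is trivial, then $u$ and $v$ are homogeneous.
\end{theorem}
\begin{proof}
The hypothesis means that $\mu\ge2$. Suppose that the conclusion fails. We may assume that $v$ is not homogeneous and that $u$ is normalized. Put $w=z^{\min I}v$ and
\[W=\sum_{h\in\supp(w)}\ \sum_{i=0}^{\mu-2}\LL z^iw_h,\qquad V=W+zW.\]
By Lemma \ref{le:split}, $W$ contains units, and $u_gV\subseteq P'$ for all $g$. In particular $V\subseteq P'$ and $uV\subseteq P'$.

The inner sum in $W$ is $\phi(P_{0,\mu-2})w_h$, of dimension $\mu-1$. If it were the same for two types $h\ne h'$, then Lemma \ref{le:ideal} would give $w_hw_{h'}^{-1}\in\LL$, although this element does not have type $\id$. Hence $\dim W\ge\mu\ge\ell-1$, and Lemma \ref{le:ratio}(i) applies.

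Suppose that alternative (2) of that lemma holds. Then $n=2$ and $\mu=\ell-1$. For each $h\in\supp(w)$, the widths of $w_h,zw_h,\dots,z^{\ell-2}w_h$ form a progression with difference $-2e_0=\pm2$. So $2(\ell-2)\le\ell$, whence $\ell=4$. Moreover the first term, if $e_0=1$, or the last term, if $e_0=-1$, has width $4$ and therefore type $\id$. This cannot hold for two different $h$.

So $z\in\LL x^e$ with $1\le|e|\le\ell+1-\mu$. If $e<0$, we replace $w$ by $z^{\mu-1}w$ and $z$ by $z^{-1}$, keeping $V$. In this way we obtain $e>0$ and
\[u\,\LL x^{ei}w\subseteq\cC'\quad(0\le i<\mu),\qquad V=\sum_h\sum_{i=0}^{\mu-1}\LL x^{ei}w_h,\qquad\deg w+e(\mu-1)\le\ell.\]
As $w$ is not homogeneous, only the following possibilities remain, with $a,b\in\LL^*$:
\begin{enumerate}[label=(\Roman*)]
\item $\mu=\ell$, $e=1$ and $w=a+bx$;
\item $\mu=2$, $\ell=3$, $e=2$ and $w=a+bx$;
\item $\mu=\ell-1$, $e=1$ and $w=a+cx+bx^2$ with $c\in\LL$;
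\item $\mu=\ell-1$, $e=1$, and $w=a+bx$ or $w=ax+bx^2$.
\end{enumerate}

In (I) and (II) we have $V=P'$. This also holds in (III). Indeed, if $n\ge3$, then $V$ contains $P'_{0,\ell-2}+P'_{2,\ell}$. If $n=2$, then $c\ne0$, and $V$ contains $Q'+P'_{0,\ell-2}(a+bx^2)$. In these three cases Lemma \ref{le:ideal} gives $u\in\LL$, so $\cC'$ contains $\LL w$ and $\LL x^{e(\mu-1)}w$. Here $w$ has order $0$ and degree less than $\ell$, while $x^{e(\mu-1)}w$ has positive order and degree $\ell$. Hence $T'=\LL^2$, which is impossible.

In (IV) we have $\ell\ge3$. If $w=a+bx$, then $V=P'_{0,\ell-1}$, and Lemma \ref{le:ideal} gives $u\in1+\LL x$. The elements of $u\LL w$ then have degree at most $2$ and arbitrary constant term, so $T'=\LL\times\{0\}$. If $w=ax+bx^2$, then $V=P'_{1,\ell}$ and $u\in1+\LL x^{-1}$. The elements of $u\LL x^{\ell-2}w$ show in the same way that $T'=\{0\}\times\LL$. Thus $T'$ is trivial, and so is $T$ by our standing assumption. This contradicts $\mu=\ell-1$.
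\end{proof}

\begin{theorem}\label{th:two}
Let $\ell=2$ and let $T$ be nontrivial. If $u$ or $v$ is not homogeneous, then $(n,s,k)=(4,1,2)$, and $\supp(u)$ and $\supp(v)$ are contained in different cosets of $\langle\sigma^2\rangle$.
\end{theorem}
\begin{proof}
Here $T'$ is nontrivial too, and $n\ge3$. We pass to the sets
\[\cD=\cC x^{-1}=\{ax^{-1}+c+bx:(a,b)\in T,\ c\in\LL\}\qquad\text{and}\qquad\cD'=\cC'x^{-1},\]
and replace $v$ by $zvx^{-1}$. This does not affect the assertion. Now $u\phi(\cD)v=\cD'$, and $u_gv_h\in P'_{-1,1}$ for all $g$ and $h$. As $n\ge3$, the nonzero homogeneous elements of $P'_{-1,1}$ are monomials.

Suppose first that neither $u$ nor $v$ is homogeneous. Normalizing $u$, we get $v\in P'_{-1,1}$. If $v$ had three nonzero components, then $uP'_{-1,1}\subseteq P'_{-1,1}$, and $u\in\LL$ by Lemma \ref{le:ideal}. So $\#\supp(v)=2$. Applying this to the adjoint codes and to $\psi^{-1}$, we also get $\#\supp(u)=\#\supp(u^{-1})=2$.

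Write $u=1+u_g$, and let $m$ be the order of $g$. Then
\[u^{-1}\big(1-(-u_g)^m\big)=\sum_{i=0}^{m-1}(-u_g)^i.\]
The right side has $m$ nonzero components and $1-(-u_g)^m$ is homogeneous, so $m=2$. For $h\in\supp(v)$, both $h$ and $gh$ lie in $\{(\sigma')^{-1},\id,\sigma'\}$. Hence $n=4$, $g=\sigma^2$ and $\supp(v)=\{\sigma,\sigma^{-1}\}$. It follows that $u_gx\in\LL x^{-1}$ and $u_gx^{-1}\in\LL x$. So $x^4\in\LL$, that is, $s=1$. The assertion holds in this case.

We may now assume that $u=1$ and that $v$ is not homogeneous. By counting, $\cD'=\LL+\LL v$ and $\phi(\cD)=\LL+\LL v^{-1}$. As both twists are nontrivial, we have
\[v=v_-+v_0+v_+,\qquad v^{-1}=w_-+w_0+w_+,\]
where $v_0,w_0\in\LL$, $w_\pm\in\LL^*z^{\pm1}$, $v_-=ax^{-1}$ and $v_+=bx$, with $(a,b)\in T'$ and $ab\ne0$.

\smallskip
\noindent\textbf{Case 1:} $s=2$ and $k=1$. Any choice of one homogeneous unit of each type is a basis of $A'$ as a left module over the commutative ring $M'$. Let $[f]$ be the matrix of right multiplication by $f$, with rows and columns indexed by $G$. Another choice conjugates $[f]$ by a diagonal matrix. So the principal minors $\det[f]_S$, for $S\subseteq G$, do not depend on the choice.

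Let $S\ne G$, say $(\sigma')^j\notin S$. In the basis $x^{j+1},\dots,x^{j+n}$ all entries of $[v]_S$ lie in $\LL$. Using powers of $z$ instead, we see that the proper principal minors of $[v^{-1}]$ lie in $\LL$ as well. Take $S=\{\id\}$ if $v_0\ne0$, and $S=\{\id,\sigma'\}$ otherwise. Then $\det[v]_S$ is $v_0$ or $-b\sigma'(a)$, respectively, so it is nonzero. Jacobi's identity
\[\det[v]_S=\det[v]\cdot\det[v^{-1}]_{G\setminus S}\]
now shows that $\det[v]\in\LL$.

In the basis $1,x,\dots,x^{n-1}$, the matrix $[v]$ is tridiagonal over $\LL$ apart from two corner entries, which lie in $\LL x^{-n}$ and $\LL x^n$. In the expansion of its determinant, only the two cyclic shifts contribute terms outside $\LL$. Hence
\[\det[v]\in(-1)^{n-1}\big(\N(a)x^{-n}+\N(b)x^n\big)+\LL.\]
So $\N(b)x^{2n}+\kappa x^n+\N(a)=0$ in $A'$ for some $\kappa\in\LL$. As $\deg F'=2$, we get $\N(a)=F'(0)\N(b)$, contrary to \eqref{eq:adm}.

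\smallskip
\noindent\textbf{Case 2:} $s=1$ and $k=2$. Now $n\ge4$, and we take determinants in $A'\cong\K^{n\times n}$. If $\tau$ is a monomial whose type generates $G$, then $\tau^n\in\K$ and $1,\tau,\dots,\tau^{n-1}$ are independent. So $\tau$ has characteristic polynomial $X^n-\tau^n$, and
\begin{equation}\label{eq:det}
\det\tau=(-1)^{n-1}\tau^n.
\end{equation}
Since $x^n=-F'(0)$, condition \eqref{eq:adm} says that $\det v_-\ne\det v_+$.

Interchanging the names of $w_-$ and $w_+$ if necessary, we have $w_\pm\in\LL^*x^{\pm e}$, where $1\le e<n/2$ and $\gcd(e,n)=1$. The nine terms in the expansion of
\begin{equation}\label{eq:nine}
(w_-+w_0+w_+)(v_-+v_0+v_+)=1
\end{equation}
have exponents $ie+j$ with $i,j\in\{-1,0,1\}$. The term $w_+v_+$ is nonzero and $n\nmid e+1$, so $e+1$ is congruent modulo $n$ to the exponent of another term. This gives $n\in\{2e+1,2e+2\}$. If $e>1$, the same reasoning for $w_+v_-$ gives $e=2$. Hence $(n,e)$ is $(5,2)$ or $(4,1)$.

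If $(n,e)=(5,2)$, then \eqref{eq:nine} gives $w_0v_0=1$ and
\[w_+v_-=-w_0v_+,\quad w_-v_+=-w_0v_-,\quad w_+v_0=-w_-v_-,\quad w_-v_0=-w_+v_+.\]
Put $\tau=v_+v_-^{-1}$. The first two equations say that $w_\pm=-w_0\tau^{\pm1}$. The last two become $v_0=-\tau^{-2}v_-$ and $v_0=-\tau^3v_-$. So $\tau^5=1$, and \eqref{eq:det} gives $\det v_+=\det v_-$, a contradiction.

If $(n,e)=(4,1)$, then \eqref{eq:nine} gives
\[w_+v_+=-w_-v_-,\qquad w_+v_0=-w_0v_+,\qquad w_-v_0=-w_0v_-.\]
Suppose that $v_0\ne0$. Then $w_0\ne0$ and $(v_+v_0^{-1})^2=-(v_-v_0^{-1})^2$. Squaring and using \eqref{eq:det}, we again get $\det v_+=\det v_-$. So $v_0=0$ and $\supp(v)=\{\sigma,\sigma^{-1}\}$, as asserted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
When $\sigma'$ and $F'$ are as in (a) or (b), the corresponding map in \eqref{eq:maps} is an equivalence map. It sends $\cC$ to the code whose twist is displayed in (a) or (b). The two codes with trivial twist differ by right multiplication by $x$. This proves the sufficiency.

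Conversely, let $\psi$ be an equivalence map from $\cC$ to $\cC'$. By Lemma \ref{le:q}, $(q,s)=(q',s')$. To show that $\psi$ is monomial, we may assume that $2k\le n$, by Proposition \ref{prop:dual} and Lemma \ref{le:dualmap}. After inverting $\psi$ if necessary, our standing assumptions hold. Theorems \ref{th:nonhom} and \ref{th:two} show that $u$ and $v$ are homogeneous, and Theorem \ref{th:hom} shows that $\psi$ is monomial.

We return to the original codes. We have $\psi(f)=\psi_0(f)x^j$, where $\psi_0$ has one of the two forms in \eqref{eq:maps}. In particular $\sigma'$ and $F'$ are as in (a) or (b). Since $\psi_0(Q)=Q'$, we have
\[P'_{0,\ell-2}\,x^{j+1}=Q'x^j\subseteq\cC'.\]
By Lemma \ref{le:ideal}, the homogeneous element $x^{j+1}$ lies in $P'_{0,2}$. If it had width $2$, then $n=2$, $\ell\geq 4$ and $T'=\LL^2$, which is impossible. So $x^{j+1}\in\LL x^i$ for some $i\in\{0,1,2\}$. A power of $x$ that lies in $\LL$ is central and can be absorbed into $b$. Hence we may assume that $j\in\{-1,0,1\}$.

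If $j=0$, then $\psi=\psi_0$ and $T'$ is as stated. If $j=-1$, then $\cC'$ contains $\LL$, so $\cC'=P'_{0,\ell-1}$ and $\psi_0(\cC)=P'_{1,\ell}$. If $j=1$, the same holds with these two spaces interchanged. In the last two cases both twists are trivial.
\end{proof}

We now specialize to the known families. Let us say that $(\pi,c)$ is \emph{direct} if $\sigma'$ and $F'$ are as in Theorem \ref{th:main}(a), and \emph{reversing} if they are as in (b).

\begin{corollary}\label{cor:families}
Under the hypotheses of Theorem \ref{th:main}, let $(q,s)=(q',s')$.
\begin{enumerate}[label=(\alph*)]
\item Let $T=T_{\eta,\rho}$ and $T'=T_{\eta',\rho'}$ with $\eta\eta'\ne0$. The codes are equivalent if and only if, for some $\pi\in\Aut(\LL)$ and $b,c\in\LL^*$, either
\[(\pi,c)\text{ is direct},\qquad\rho'=\rho,\qquad\eta'\rho(b)=b\,\pi(\eta)\N_\ell(c),\]
or
\[(\pi,c)\text{ is reversing},\qquad\rho'=\rho^{-1},\qquad\rho(b/\eta')=b\,\pi(\eta)\N_\ell(c).\]
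\item Let $T=T_\gamma$ and $T'=T_{\gamma'}$. The codes are equivalent if and only if $\pi(\gamma)\N_\ell(c)/\gamma'\in\LL_0$ for some direct pair $(\pi,c)$, or $\pi(\gamma)\N_\ell(c)\gamma'\in\LL_0$ for some reversing pair.
\item Codes with a trivial twist, with a twist $T_{\eta,\rho}$ where $\eta\neq0$, and with a twist $T_\gamma$ are mutually inequivalent, even if transposition is allowed.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (a) and (b) follow by substituting the twists into Theorem \ref{th:main}. For (c), consider the unordered pair formed by the orders of $T\cap(\LL\times\{0\})$ and $T\cap(\{0\}\times\LL)$. By Theorem \ref{th:main} and Proposition \ref{prop:adj}, it is invariant under equivalence and under taking adjoints. Its values in the three cases are $(q^n,1)$, $(1,1)$ and $(q^{n/2},q^{n/2})$.
\end{proof}

For $F=F'=Y-1$ we have $\N(c)=1$, so $\N_k(c)=\sigma^k(d)/d$ for some $d\in\LL^*$. If $\rho$ fixes $\K$, part (a) then becomes the criterion of \cite[Theorem 4.4]{LTZ}. Part (c) holds also when $n\mid sk$, a case which is left out of the comparison in \cite[Theorems 6.3 and 6.4]{LMSV}.

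\begin{corollary}\label{cor:semifields}
Let $\cC$ and $\cC'$ have $k=1$, admissible twists, and parameters $(q,n,s,1)$ and $(q',n',s',1)$ satisfying \eqref{eq:H}. The associated presemifields are isotopic if and only if $(q,n,s)=(q',n',s')$ and the criterion of Theorem \ref{th:main} holds.
\end{corollary}
\begin{proof}
Let $A$ act on $\E^n$ and $A'$ on $(\E')^{n'}$. Isotopy means that $\cC'=U\cC V$ for additive bijections $U$ and $V$. Equivalent codes clearly give isotopic presemifields.

For the converse, consider the ring generated by all $f_1f_2^{-1}$ with $f_1,f_2\in\cC$ and $f_2\ne0$. It contains $\cC x^{-1}\supseteq\LL$, so it is graded by \eqref{eq:ded}. If $\ell\ge3$, it contains $x$. If $\ell=2$, then $n\ge3$, and taking components shows that it contains $x$ or $x^{-1}$. In both cases it equals $A$. The same holds for $\cC'$. Hence $\phi(f)=UfU^{-1}$ is a ring isomorphism from $A$ to $A'$, and $UV=\phi(x)^{-1}(UxV)\in A'$. So $n=n'$, and $f\mapsto UfV=\phi(f)UV$ is an equivalence map.
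\end{proof}

\begin{remark}
Taking $\cC'=\cC$ in Theorem \ref{th:main} gives the automorphism group. For $n\ge3$ and nontrivial $T$, it consists of the maps
\[\sum a_ix^i\mapsto b\sum\pi(a_i)\N_i(c)x^i\]
such that $F^\pi(\N(c)Y)=\N(c)^sF(Y)$ and $(a_0,a_\ell)\mapsto(b\pi(a_0),b\N_\ell(c)\pi(a_\ell))$ preserves $T$. For $k=1$, the proof of Corollary \ref{cor:semifields} shows that the autotopism group maps onto this group with kernel $\E^*$. In particular, it is solvable.
\end{remark}

\begin{remark}
Some authors include transposition in the definition of equivalence. To decide this coarser relation, one applies Theorem \ref{th:main} both to $\cC$ and to the code $\widehat\cC$ of Proposition \ref{prop:adj}.
\end{remark}

\section*{Appendix}
Here we treat $(n,s,k)=(4,1,2)$. By Lemma \ref{le:q}, both codes have these parameters. Using the maps \eqref{eq:maps}, we may assume that $F=F'=Y-1$ and that $\sigma=\sigma'$ is the map $a\mapsto a^q$. Put
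\[A^+=\LL+\LL x^2,\qquad A^-=\LL x^{-1}+\LL x.\]
We replace $\cC$ by
\[\cD=\cC x^{-1}=\LL\oplus\cD^-,\qquad\text{where }\cD^-=\{ax^{-1}+bx:(a,b)\in T\},\]
and likewise $\cC'$ by $\cD'$. Call $T$ \emph{special} if $\cD^-=u\LL v$ for some units $u\in A^+$ and $v\in A^-$. In that case we fix such a pair and put $\chi(f)=u^{-1}fv^{-1}$. Then $\chi(\cD)=\LL\oplus u^{-1}\LL v^{-1}$ comes from a twist, which we denote by $T^\dagger$.

\begin{theoremA}
Let $T$ and $T'$ be admissible. If an equivalence map from $\cD$ to $\cD'$ is not monomial, then $T$ is special, and the map is $\chi$ followed by a monomial map. Consequently, $\cC$ and $\cC'$ are equivalent if and only if the criterion of Theorem \ref{th:main} holds for $(T,T')$, or $T$ is special and it holds for $(T^\dagger,T')$.

An admissible twist $T_{\eta,\rho}$ with $\eta\ne0$ is special if and only if $\rho\in\{\id,\sigma^2\}$. One can then take $T^\dagger=T_{\theta,\rho}$, where $\theta=-\eta^{-q}$ if $\rho=\id$, and $\theta=-\eta^{-q^2}$ if $\rho=\sigma^2$.
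\end{theoremA}
\begin{proof}
Let $\psi$ be an equivalence map from $\cD$ to $\cD'$ which is not monomial. By Theorems \ref{th:hom} and \ref{th:nonhom}, both twists are nontrivial. By Theorem \ref{th:two}, $\psi^{-1}(f)=u_1\phi(f)v_1$, where $\phi(\LL)=\LL$, one of $u_1,v_1$ lies in $A^+$, and the other lies in $A^-$. So $\psi$ interchanges $A^+$ and $A^-$, and
\[\cD^-=\psi^{-1}(\cD'\cap A^+)=u_1\LL v_1=(u_1x^{-1})\LL(xv_1).\]
Hence $T$ is special.

The map $\psi\chi^{-1}$ sends $\LL$ onto $\psi(\cD^-)=\LL$. Write it as $f\mapsto\phi_1(f)w$. Then $w\in\LL$ and $\phi_1(\LL)=\LL$, so $\phi_1(x)\in A_\sigma=\LL x$. Thus $\psi\chi^{-1}$ is monomial. The last two paragraphs of the proof of Theorem \ref{th:main} apply to any monomial map, also for the present parameters and without admissibility. This gives the criterion.

The field $\F_{q^2}$ commutes with $A^+$. So if $T_{\eta,\rho}$ is special, then $\cD^-$ is closed under left multiplication by $\F_{q^2}$, and $\rho$ fixes $\F_{q^2}$ pointwise.

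Conversely, note that $\eta^{1+q^2}\ne1$, since $\N(\eta)\ne1$ by \eqref{eq:adm}. If $\rho=\id$, take $u=1$ and $v=x^{-1}+\eta x$. From
\[(x-\eta^qx^{-1})\,v=1-\eta^{q+q^3}\ne0\]
we get $\LL v^{-1}=\LL(x^{-1}-\eta^{-q}x)$. If $\rho=\sigma^2$, take $u=1+\eta x^2$ and $v=x^{-1}$. From $u(1-\eta x^2)=1-\eta^{1+q^2}\neq 0$ we get
\[u^{-1}\LL v^{-1}=\{-\eta\sigma^2(a)x^{-1}+ax:a\in\LL\}.\]
These are the stated twists.
\end{proof}

In terms of linearized polynomials over $\F_{q^4}$, composition on the right with $X^q-\eta X^{q^3}$ maps $\cH_{2,1}(\eta,0)$ onto $\cH_{2,1}(-\eta^{-q},0)$. This equivalence is not accounted for in \cite[Theorem 4.4]{LTZ}, whose criterion would force $\N(\eta)$ and $\N(\eta)^{-1}$ to be conjugate under $\Aut(\F_q)$. They are not conjugate when, for instance, $q=5$ and $\N(\eta)=2$. By Corollary \ref{cor:families} and Theorem A, the codes with $n=4$, $k=2$ and $h\equiv0,2\pmod 4$ are the only ones for which that criterion needs to be amended.

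\end{document}
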